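\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{{\rm e}}
\newcommand{\p}{\partial}
\newcommand{\bz}{{\bar\zeta}}
\newcommand{\cT}{{\cal T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\proof}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Axially symmetric wormholes supported by chiral fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the regular static, axially symmetric wormholes of general relativity with spatial topology $\R\times S^2$ whose source is a nonlinear sigma model without a potential. The target may be any symmetric space, and each of its factors may be canonical or phantom. Under spherical symmetry the fields are known to follow a geodesic, and the only wormhole is that of Ellis and Bronnikov. We prove that under axial symmetry the geodesics are replaced by a class of trigonometric polynomial paths. Each such path that obeys one algebraic relation gives exactly one wormhole, and there are no others. The fields and the metric are obtained in closed form by linear algebra. For a purely phantom model, a nonspherical wormhole with given asymptotic field values exists if and only if these values are conjugate points of the target. For a spherical target the nonspherical wormholes form families of arbitrarily high dimension, with a quantized ratio of mass to size. Explicit examples are given for the O(3) and SU(2) models.
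\end{abstract}

\section{Introduction}

Scalar fields are the simplest matter with which one can test what regular geometries general relativity allows. For one massless field, the static, spherically symmetric solutions go back to Fisher \cite{Fis} in the canonical case and to Bergmann and Leipnik \cite{BL} in the phantom case. One branch of the phantom solution is the traversable wormhole of Ellis \cite{Ell} and Bronnikov \cite{Br}, referred to below as EB.

A natural next step is a nonlinear sigma model (NSM), whose fields $\Phi^a$, called chiral fields, take values in a target space with a metric $h_{ab}$. Bronnikov, Chervon and Sushkov \cite{BCS} showed that, without a potential, this step produces no new static, spherically symmetric geometry. The fields trace a geodesic of the target and enter the metric only through its squared speed. In particular, the only wormhole with two flat ends is EB, whatever the curvature of the target.

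Much less is known without spherical symmetry. For a single phantom field, Yazadjiev \cite{Yaz} proved that a static wormhole with two flat ends is EB if its asymptotic data obey a certain bound. Nozawa, Miyamoto and Torii \cite{NMT} extended this to higher dimensions, and showed by a five-dimensional solution of different topology that the bound cannot be dropped there. In four dimensions, axially symmetric constructions have given wormholes with singular rings or struts \cite{Zip,GV,Cle15} and regular ones with more than two ends \cite{MIYU}. Chiral fields have been used for cylindrical wormholes \cite{Cle95} and for spherical ones with a hedgehog field \cite{CIKK}. We know of no classification for NSM beyond spherical symmetry. Nor do we know of an earlier regular nonspherical static wormhole on $\R\times S^2$ supported by massless scalar fields.

Our aim is to extend the wormhole part of the classification in \cite{BCS} from spherical to axial symmetry, for all symmetric target spaces. The curvature of the target then becomes visible, and infinitely many new families of regular wormholes appear. We find all of them explicitly.

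The tools come from the theory of integrable systems. We use the linear system of Belinski and Zakharov \cite{BZ} and Maison \cite{Mai}; see \cite{BT} for general symmetric spaces. Integrating it along the boundary is the method of Neugebauer and Meinel \cite{NM}, and recovering a solution from its axis values by factorization goes back to \cite{Ward,BM}. The description of unitary loops by subspaces is that of \cite{PS}, and the conformal factor is known to be a tau function \cite{KN,MSW}. What is added here is the global analysis on a wormhole: which axis values can occur, and why each of them gives a solution that is regular everywhere. The facts needed from these methods are derived below.

\section{Field equations}

\subsection{General formalism}

With the signature $(-,+,+,+)$ and $8\pi G=c=1$, the action is
\begin{equation}
 S=\int d^4x\sqrt{-g}\,\bigl(R-g^{\mu\nu}h_{ab}\Phi^a_{,\mu}\Phi^b_{,\nu}\bigr).
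\end{equation}
For static fields and the metric
\begin{equation}\label{ds}
 ds^2=-\e^{2U}dt^2+\e^{-2U}\gamma,
\end{equation}
the field equations state that $U$ is a harmonic function and $\Phi$ a harmonic map with respect to the three-metric $\gamma$, and that
\begin{equation}\label{ein}
 \Ric(\gamma)=2\,dU^2+h_{ab}\,d\Phi^a d\Phi^b .
\end{equation}

By a {\it wormhole} we mean a smooth solution $(U,\gamma,\Phi)$ on $\R\times S^2$ with two properties.
\begin{enumerate}
\item $U$, $\gamma$ and $\Phi$ are invariant under the rotations of $S^2$ about one axis.
\item Each end has coordinates $x^i$, on which these rotations act in the usual way, such that $\gamma_{ij}\to\delta_{ij}$, $U\to U_\pm$, $\Phi\to\Phi_\pm$ and $\p_i\Phi=o(1/|x|)$.
\end{enumerate}
We label the ends by $\pm$ and set $U_+=0$. The axis consists of two lines joining the ends, which we label north and south.

\subsection{Sigma models on symmetric spaces}\label{s-target}

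We take the target to be a finite product of Riemannian manifolds $(X_j,h_j)$, with
\begin{equation}
 h=\sum_j c_jh_j,\qquad c_j\ne0 .
\end{equation}
A factor is canonical if $c_j>0$ and phantom if $c_j<0$. Each factor is of one of two types.

\head{Type H.} $X_j$ is complete and simply connected, with nonpositive sectional curvature. A free scalar field, $X_j=\R$, is an example.

\head{Type U.} $X_j$ is a closed, connected, totally geodesic submanifold of a unitary group. Its points are written as matrices $G$, and $h_j=-\tr J^2$ with $J=G^{-1}dG$. After a left translation we may assume $G_-=I$, and we write $C=G_+$.

\medskip
Every simply connected Riemannian symmetric space is such a product, the compact factors being realized by the Cartan embedding \cite{Hel}. Other symmetric spaces are covered too, since a field on $\R\times S^2$ lifts to the universal cover. The harmonic map equation separates into one equation for each factor.

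We now define {\it admissible paths} $F_j(u)$, $0\le u\le\pi$, in $X_j$, and a number $E_j$ for each. In type H, an admissible path is an affinely parametrized geodesic, and $E_j=h_j(F_j',F_j')$. In type U, it is a path $F$ in $X_j$ with $F(0)=I$ which is a finite sum of terms $\e^{i\omega u}$, $\omega\in\R$, with constant matrix coefficients, and which satisfies
\begin{equation}\label{adm}
 F(u+\pi)=CF(u)=F(u)C,\qquad C=F(\pi).
\end{equation}

Such a path preserves the eigenspaces of $C$, which we call blocks. On a block of dimension $n$ it has the form
\begin{equation}\label{smith}
 F(u)=\e^{i\vartheta u}L(\e^{2iu}),\qquad L(\tau)=M(\tau)\,\tau^{\mu}\,\widetilde M(\tau).
\end{equation}
Here $\e^{i\pi\vartheta}$ is the eigenvalue of $C$, and $\vartheta$ is chosen so that $L$ is a polynomial. Since $L$ is unitary on $|\tau|=1$, its determinant is a monomial. The second formula is its Smith normal form: $M$ and $\widetilde M$ are polynomial matrices with constant nonzero determinants, and $\mu=\diag(\mu_1,\dots,\mu_n)$ has nonnegative integer entries.

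We call the numbers $\omega_i=\vartheta+2\mu_i$, taken over all blocks, the {\it exponents} of $F$. They depend only on $F$, because the singular values of $F(i\eta)$ are of order $\e^{-\omega_i\eta}$ as $\eta\to+\infty$. We put
\begin{equation}
 E_j=\sum_i\omega_i^2 .
\end{equation}
A geodesic $\e^{uT}$ is admissible, and for it $E_j$ is again the squared speed $-\tr T^2$.

\section{Static, axially symmetric solutions}

\subsection{Equations and geometry}\label{s-geom}

We begin with Weyl's reduction \cite{ES}, carried out globally. By \eqref{ein}, the rotational Killing field $\p_\varphi$ satisfies $\Ric(\p_\varphi,\cdot)=0$. Its twist is therefore constant, and it vanishes on the axis. Hence $\gamma=\gamma_2+\rho^2d\varphi^2$, where $\gamma_2$ is a metric on the orbit space, and $\Ric(\p_\varphi,\p_\varphi)=0$ says that $\rho$ is harmonic for $\gamma_2$.

Two opposite meridional strips join along the axis into a smooth cylinder. Its ends are uniformly equivalent to Euclidean ones, so it is conformal to the infinite flat cylinder. The orbit space is thus a strip with a conformal coordinate $\zeta=s+i\theta$, where $s\in\R$ and $0\le\theta\le\pi$. The north axis is $\theta=0$.

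Write $\rho=\sum_{l\ge1}\rho_l(s)\sin l\theta$. Each $\rho_l$ is a combination of $\e^{\pm ls}$, and the positivity of $\rho$ gives $|\rho_l|\le l\rho_1$. So only $\rho_1$ survives. Since $\rho$ is unbounded at both ends, a shift of $s$ gives $\rho=a\cosh s\sin\theta$ with $a>0$. Putting
\begin{equation}
 r=a\sinh s=-a\cot u\quad(0<u<\pi),\qquad y=\cos\theta,
\end{equation}
we arrive at
\begin{equation}\label{gam}
 \gamma=\e^{2\nu}\bigl[dr^2+(r^2+a^2)d\theta^2\bigr]+(r^2+a^2)\sin^2\theta\,d\varphi^2 .
\end{equation}
Regularity requires $\nu=0$ on the axis. The function $\rho$ has a single critical point, $r=0$, $\theta=\pi/2$, which we call the {\it ring}.

For $\nu=0$, \eqref{gam} is the Ellis metric $\gamma_0$, with $\Ric(\gamma_0)=-2\,du^2$, and $u$ is harmonic on it. The harmonic map equation for axially symmetric fields does not contain $\nu$. Thus $U$ and $\Phi$ are harmonic for $\gamma_0$, and the maximum principle gives
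\begin{equation}\label{U}
 U=\frac ma\,(u-\pi),\qquad m={\rm const}.
\end{equation}
A field of type H equals the geodesic $F_j(u)$ joining its end values. Indeed, $F_j(u)$ is a harmonic map, and the squared distance between two harmonic maps into such a target is subharmonic \cite{SY}. Here it tends to zero at both ends, so it vanishes.

Let $Q=2\,dU^2+2\,du^2+h_{ab}d\Phi^ad\Phi^b$. The remaining components of \eqref{ein} are
\begin{equation}\label{nu}
 2\rho_\zeta\nu_\zeta=\rho\,Q_{\zeta\zeta},\qquad -2\nu_{\zeta\bz}=Q_{\zeta\bz}.
\end{equation}
The harmonic map equations give $\p_\bz(\rho Q_{\zeta\zeta})=-\rho_\zeta Q_{\zeta\bz}$. Since $\rho_\zeta$ is holomorphic, the second equation in \eqref{nu} follows from the first.

\head{Theorem.} {\it For any target of Sec.~\ref{s-target}, wormholes are in one-to-one correspondence with triples $(a,m,F)$, where $a>0$, $m\in\R$, and $F=(F_j)$ is a set of admissible paths such that
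\begin{equation}\label{mass}
 \sum_jc_jE_j=-2\Bigl(1+\frac{m^2}{a^2}\Bigr).
\end{equation}
On the north axis $\Phi=F(u)$. The fields of type H equal $F_j(u)$ everywhere, and those of type U are given by \eqref{G} below. The metric is given by \eqref{ds}, \eqref{gam}, \eqref{U} and
\begin{equation}\label{e2nu}
 \e^{2\nu}=\prod_j\Delta_j^{-4c_j}.
\end{equation}
Here $\Delta_j=1$ in type H. In type U, $\Delta_j$ is the normalized Gram determinant of Sec.~\ref{s-constr}, a strictly positive polynomial in $y$ and $\e^{\pm2iu}$. The constant $m$ is the mass at $r\to+\infty$.}

\medskip
If all the $F_j$ are geodesics, then $\nu=0$, and we recover the EB branch of \cite{BCS} with $a=|k|$ in the notation used there. Equation \eqref{mass} is then the relation between the integration constants in \cite{BCS}, up to the normalization of the kinetic term.

The proof occupies the next three subsections. We set $a=1$ and consider one factor of type U, whose equation is
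\begin{equation}\label{hm}
 \p_\zeta(\rho J_\bz)+\p_\bz(\rho J_\zeta)=0 .
\end{equation}
With $z=r\cos\theta$, put $w=z+i\rho=\sinh\zeta$. This maps the strip two-to-one onto the upper half-plane, with a branch point $w=i$ at the ring.

\subsection{The field on the axis}

\head{Lemma 1.} {\it A smooth axially symmetric solution of \eqref{hm} is determined by its values on the north axis. If these lie in a closed totally geodesic submanifold $Y$ of the unitary group, then so do all its values.}

\proof Smooth harmonic maps between analytic manifolds are analytic \cite{Mor}. Near the axis, in local coordinates on the target, we have $\Phi=\sum_l\phi_l(z)\rho^{2l}$ and
\[
 \Phi^a_{\rho\rho}+\rho^{-1}\Phi^a_\rho+\Phi^a_{zz}
 +\Gamma^a_{bc}(\Phi^b_\rho\Phi^c_\rho+\Phi^b_z\Phi^c_z)=0 .
\]
This expresses $4l^2\phi_l$ through $\phi_0,\dots,\phi_{l-1}$. In coordinates adapted to $Y$, the symbols $\Gamma^a_{bc}$ with $a$ transverse and $b,c$ tangential vanish on $Y$. By induction, the transverse components of all the $\phi_l$ vanish. Analytic continuation completes the proof of both claims. \qed

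\head{Lemma 2.} {\it In a wormhole, the values of $G$ on the north axis form an admissible path.}

\proof For a constant $k$, define
\begin{equation}\label{A}
 \Lambda^2=\frac{k-\bar w}{k-w},\qquad
 A=\tfrac12(1-\Lambda)J_\zeta\,d\zeta+\tfrac12(1-\Lambda^{-1})J_\bz\,d\bz .
\end{equation}
We have $\p_\zeta\ln\Lambda=(\Lambda^2-1)\rho_\zeta/(2\rho)$ and $\p_\bz\ln\Lambda=(1-\Lambda^{-2})\rho_\bz/(2\rho)$. Together with $dJ+J\wedge J=0$, this gives
\begin{equation}\label{flat}
 dA+A\wedge A=\frac{\Lambda-\Lambda^{-1}}{4\rho}
 \bigl[\p_\zeta(\rho J_\bz)+\p_\bz(\rho J_\zeta)\bigr]d\zeta\wedge d\bz .
\end{equation}
So $A$ is flat. By the transport along a path we mean the final value of the solution of $d\Psi=\Psi A$ that starts from $I$. On the axis $\Lambda=\pm1$. The transport along a piece of the axis is $I$ if $\Lambda=1$, and $G({\rm start})^{-1}G({\rm end})$ if $\Lambda=-1$. Let $F_N(z)$ and $F_S(z)$ be the values of $G$ on the two axes. Note that $z=r$ on the north axis and $z=-r$ on the south axis.

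{\it Real $k$.} The two branches $\Lambda=\pm(k-\bar w)/|k-w|$ are smooth inside the strip and have modulus one. Hence $A$ is bounded near the two boundary points where $z=k$, and these points contribute nothing to the transport. By the fall-off of $\p_i\Phi$, the transport from one axis to the other along a distant half-circle tends to $I$ in either end. The transport around the whole boundary is trivial, and for the two branches this reads
\[
 F_N(k)^{-1}C\,F_S(k)^{-1}=I,\qquad F_N(k)\,C^{-1}F_S(k)=I .
\]
Thus $F_S=F_N^{-1}C=CF_N^{-1}$, so that $F_N$ commutes with $C$.

{\it Complex $k$.} For real $z_0$, consider the segment from $z_0$ to $i$ in the $w$ plane. Its preimage is an arc running from the north axis through the ring to the south axis. Let $T_{z_0}(k)$ be the transport along this arc, with the branch of $\Lambda$ that equals $1$ at $k=\infty$. This matrix is holomorphic and invertible on the Riemann sphere cut along the segments from $z_0$ to $\pm i$, and $T_{z_0}(\infty)=I$.

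For real $k>z_0$ we push the arc to the boundary through the $+$ end, and for real $k<z_0$ through the $-$ end. In both cases $\Lambda=1$ on the part of the south axis that is used. The result is
\begin{equation}\label{FT}
 F_N(k)=C\,T_{z_0}(k)^{-1}\quad(k>z_0),\qquad F_N(k)=T_{z_0}(k)^{-1}\quad(k<z_0).
\end{equation}
With $z_0=0$, this continues $F_N$ to the half-planes $\re k>0$ and $\re k<0$. With $z_0=1$, it continues $F_N$ across the open segment $(-i,i)$. Therefore $F_N$ is holomorphic in the plane cut along the vertical rays from $\pm i$ to infinity.

Choose a Hermitian matrix $\Theta$ with $\e^{i\pi\Theta}=C$, and let $u(k)=\pi/2+\arctan k$. The matrix $K(k)=\e^{-i\Theta u(k)}F_N(k)$ is holomorphic in the same cut plane. By \eqref{FT}, in both half-planes it equals
\[
 \e^{i\Theta\arctan(1/k)}\,T_0(k)^{-1},
\]
and this expression is holomorphic outside $[-i,i]$, including at infinity. So the only possible singularities of $K$ are $k=\pm i$.

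{\it The singularities are poles.} The arc defining $T_0$ is the meridian $r=0$, on which $w=i\sin\theta$. For small $\varepsilon=|k-i|$, we have there
\[
 |\Lambda|+|\Lambda|^{-1}\le{\rm const}\cdot|\varepsilon-(1-\sin\theta)|^{-1/2}.
\]
The integral of the right-hand side over $0\le\theta\le\pi$ is $O(|\ln\varepsilon|)$. By Gronwall's inequality, $T_0^{-1}$ is bounded by a power of $1/\varepsilon$, and hence so is $K$. The same holds at $k=-i$.

Thus $K$ is a Laurent polynomial in $(k-i)/(k+i)$, which equals $\e^{2iu}$ for $k=-\cot u$. The path $F=\e^{i\Theta u}K$ is therefore a finite sum of exponentials with $F(u+\pi)=CF(u)$. We have already shown that it commutes with $C$. \qed

\subsection{Construction of the fields}\label{s-constr}

Conversely, let $F$ be admissible, and consider one block \eqref{smith}. For real $u$ and $y$, define
\begin{equation}\label{tau}
 b=\frac{1-y}2+\frac{1+y}2\,\e^{2iu},\qquad
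 \tau(v)=\e^{-2iu}\,v\,\frac{b-v}{1-\bar b v}.
\end{equation}
The Taylor coefficients of $\tau(v)$ at $v=0$ are polynomials in $y$ and $\e^{\pm2iu}$.

We give the space $\C^n[v]$ of vector polynomials the inner product in which the monomials $v^le_i$ are orthonormal, that is, the $L^2$ product on $|v|=1$. Let
\[
 W=\{f\in\C^n[v]:\ v^{-\mu}M(\tau(v))^{-1}f(v)\ \hbox{is regular at}\ v=0\}.
\]
Fix an integer $\ell\ge\max\mu_i$. Then $W$ is the orthogonal sum of $v^\ell\C^n[v]$ and the span of the vectors
\begin{equation}\label{basis}
 M(\tau(v))\,v^le_i\ \bmod v^\ell,\qquad \mu_i\le l<\ell .
\end{equation}
These vectors are linearly independent for all $(u,y)$, because $M(0)$ is invertible. Their Gram determinant $\cT(u,y)$ is therefore strictly positive.

For $y=1$, and also for $u=0$ or $\pi$, we have $\tau(v)=v$. For $y=-1$ we have $\tau(v)=\e^{-2iu}v$, which is a unitary change of variable. So $\cT$ has the same value $\cT_0$ in all these cases. We define $\Delta$ to be the product of $\cT/\cT_0$ over the blocks.

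The subspace $vW\subset W$ has codimension $n$. Take an orthonormal basis of its orthogonal complement in $W$ as the columns of a polynomial matrix $\widetilde\Psi(v)$. The vectors $v^l\widetilde\Psi e_i$, $l\ge0$, are orthonormal, which means that $\widetilde\Psi$ is unitary on $|v|=1$. They span $W$, since any given polynomial is orthogonal to $v^lW$ for large $l$. We put
\begin{equation}\label{G}
 \Psi(v)=\widetilde\Psi(v)\widetilde\Psi(1)^{-1},\qquad
 G(u,y)=\e^{i\vartheta u}\,\Psi(\e^{2iu}),
\end{equation}
and take the direct sum over the blocks.

The matrix $\Psi$ does not depend on the choice of basis. It is found by linear algebra in subspaces of constant dimension, so it is real analytic in $(u,y)$ on all of $\R^2$. Since $W=\Psi\,\C^n[v]$, we have
\begin{equation}\label{H}
 \Psi(v)=M(\tau(v))\,v^\mu H(v),
\end{equation}
with $H$ holomorphic and invertible at $v=0$. In particular, $\det\Psi=v^{\tr\mu}$.

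\head{Lemma 3.} {\it The matrix $G$ is a smooth solution of \eqref{hm} with values in $X_j$. It equals $F(u)$ on the north axis and tends to $I$ and $C$ at the two ends.}

\proof Smoothness, including at the ring and on the axis, follows from analyticity in $(u,y)$. At $u=0$ and $u=\pi$ we have $\Psi(\e^{2iu})=I$, which gives the end values. At $y=1$ we have $W=L\,\C^n[v]$, so $\Psi=L$ and $G=F$.

It remains to verify \eqref{hm}, after which Lemma 1 shows that $G$ lies in $X_j$. By continuity we may work away from the axis and the ring. We may also set $\vartheta=0$, since the phase only adds $i\vartheta\,du$ to $J$ and $u$ is harmonic.

Introduce a variable $\lambda$ by
\[
 k=z+\frac\rho2\Bigl(\lambda-\frac1\lambda\Bigr),\qquad \Lambda=\frac{\lambda+i}{\lambda-i}.
\]
This agrees with \eqref{A}. The derivative with respect to $\zeta$ at fixed $k$ is
\[
 D=\p_\zeta-\lambda\Lambda\,\frac{\rho_\zeta}{\rho}\,\p_\lambda .
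\]
The roots of $k=i$ are $\lambda_1=\e^{iu}\cot(\theta/2)$ and $\lambda_2=-1/\lambda_1$. Both lie in the upper half-plane, and they coincide with each other, or with $i$, only at the ring.

Put $v=(\lambda-\lambda_1)/(\lambda-\bar\lambda_1)$. This maps the real axis to the unit circle, and it sends $\lambda=\infty$, $0$, $\lambda_2$ to $v=1$, $\e^{2iu}$, $b$. Comparing zeros, poles and the value at $\lambda=\infty$, we find
\[
 \tau(v)=\frac{k-i}{k+i}.
\]
As a function of $\lambda$, $\Psi$ is rational and unitary on the real axis, with $\Psi=I$ at $\lambda=\infty$ and $\Psi=G$ at $\lambda=0$. The matrices $\Psi$ and $\Psi^{-1}$ can have poles only at $\lambda_1$ and $\bar\lambda_1$.

Near $\lambda_1$ the ratio $\tau/v$ is holomorphic and nonzero. By \eqref{H}, $\Psi$ is there the product of $M(\tau)\tau^\mu$, which depends on $k$ alone, and a holomorphic invertible matrix. Hence $\Psi^{-1}D\Psi$ is regular at $\lambda_1$. Unitarity gives a factorization of the same kind at $\bar\lambda_1$.

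The only possible pole of $\Psi^{-1}D\Psi$ is therefore the simple pole of $\Lambda$ at $\lambda=i$. This function vanishes at $\lambda=\infty$ and equals $J_\zeta$ at $\lambda=0$, so
\begin{equation}\label{lax}
 \Psi^{-1}D\Psi=\frac{J_\zeta}{1+i\lambda}=\tfrac12(1-\Lambda)J_\zeta .
\end{equation}
The same argument applies to the $\bz$ derivative. Thus $d\Psi=\Psi A$ at fixed $k$, the connection $A$ is flat, and \eqref{flat} gives \eqref{hm}. \qed

\subsection{The metric}

\head{Lemma 4.} {\it The solution \eqref{G} satisfies}
\begin{equation}\label{key}
 4\rho_\zeta\,\p_\zeta\ln\Delta=\rho\,\bigl(\tr J_\zeta^2+E\,u_\zeta^2\bigr).
\end{equation}

\proof Both sides are sums over blocks. For $\vartheta=0$ we have $\tr J=2i\tr\mu\,du$, and it follows that the right-hand side does not depend on $\vartheta$. So we take one block with $\vartheta=0$ and $E=4\tr\mu^2$. We again work away from the axis and the ring.

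Let $\delta$ be a real derivative with respect to $(u,y)$ at fixed $v$. Write $M$ for $M(\tau(v))$, and put
\[
 P=\Psi_v\Psi^{-1},\qquad P_0=M_vM^{-1},\qquad \chi=\delta\tau/\tau_v .
\]
Then $\chi(0)=0$ and $\delta M\,M^{-1}=\chi P_0$.

Let $f_\alpha$ be an orthonormal basis of the span of \eqref{basis}. The variation of the Gram determinant is
\[
 \delta\ln\cT=2\re\sum_\alpha\langle f_\alpha,\chi P_0f_\alpha\rangle ,
\]
where $\chi P_0$ acts through its Taylor series. Comparing the two orthonormal bases $\{v^l\Psi e_i\}$ and $\{f_\alpha,\,v^{\ell+l}e_i\}$ of $W$ gives
\[
 \sum_\alpha f_\alpha(v)f_\alpha(v')^\dagger
 =\frac{\Psi(v)\Psi(v')^\dagger-(v\bar v')^\ell I}{1-v\bar v'} .
\]
As $\bar v'\to1/v$, this tends to $\ell I-vP$. Since $\chi(0)=0$, we obtain
\[
 \delta\ln\cT=-2\re\Res_{v=0}\chi\tr(P_0P)\,dv .
\]

By \eqref{H}, $P-P_0$ is conjugate to $\mu/v+H_vH^{-1}$. Hence
\[
 2\tr(P_0P)=\tr P^2+\tr P_0^2-\tr(P-P_0)^2=\tr P^2-\frac{\tr\mu^2}{v^2}+O(1/v),
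\]
and therefore
\[
 \delta\ln\cT=-\re\Res_{v=0}\Omega+\re\chi'(0)\,\tr\mu^2,\qquad \Omega=\chi\tr P^2\,dv .
\]
The rational one-form $\Omega$ is real on $|v|=1$, because there $\chi/v$ is imaginary and $vP$ is Hermitian. Its residues at $v=0$ and $v=\infty$ are thus complex conjugates. Its other poles lie at the critical points of $\tau$, which are $\lambda=\pm i$. The residue theorem gives
\[
 \delta\ln\cT=\tfrac12\sum_{\lambda=\pm i}\Res\Omega+\re\chi'(0)\,\tr\mu^2 .
\]

We extend this identity complex-linearly to $\delta=\p_\zeta$. The operator $\delta-\chi\p_v$ annihilates $\tau$, so it equals $D$. Consequently $\chi\p_v$ differs from $\lambda\Lambda(\rho_\zeta/\rho)\p_\lambda$ by a vector field without poles. Only $\lambda=i$ contributes, with
\[
 \Res_{\lambda=i}\Omega=-2\,\frac{\rho_\zeta}{\rho}\,\tr(\Psi^{-1}\Psi_\lambda)^2\big|_{\lambda=i}.
\]
The residue of \eqref{lax} at the same point gives $2(\rho_\zeta/\rho)\Psi^{-1}\Psi_\lambda=-iJ_\zeta$. Therefore
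\[
 \p_\zeta\ln\cT=\frac{\rho}{4\rho_\zeta}\tr J_\zeta^2+\kappa\,\tr\mu^2,
\]
where the function $\kappa(u,y)$ is the same for all $L$. The case $n=1$, $L=\tau$, in which $\cT=1$ and $G=\e^{2iu}$, shows that $\kappa=\rho\,u_\zeta^2/\rho_\zeta$. This is \eqref{key}. \qed

\noindent{\it Proof of the Theorem.} By Sec.~\ref{s-geom} and Lemmas 1--3, the fields of any wormhole are those constructed from a unique set $F$ of admissible paths. For any such set, Lemma 4 turns the first equation \eqref{nu} into
\begin{equation}\label{final}
 2\rho_\zeta\,\p_\zeta\Bigl(\nu+2\sum_jc_j\ln\Delta_j\Bigr)
 =\rho\,u_\zeta^2\Bigl(2+\frac{2m^2}{a^2}+\sum_jc_jE_j\Bigr).
\end{equation}
At the ring, $\rho_\zeta=0$ while $\rho\,u_\zeta^2\ne0$. A smooth $\nu$ thus requires \eqref{mass}. Then \eqref{final}, with $\nu=0$ and $\Delta_j=1$ on the axis, gives \eqref{e2nu}.

Conversely, if \eqref{mass} holds, then \eqref{e2nu} solves \eqref{nu}, so all the field equations are satisfied. The function $\e^{2\nu}-1$ is analytic in $(u,y)$ and vanishes at $y=\pm1$ and at $u=0,\pi$. It is therefore $\sin^2\theta\sin u$ times an analytic function. This makes $\gamma$ smooth on the axis and asymptotically flat at both ends. Analyticity in $(u,y)$ also gives $\p_i\Phi=O(r^{-2})$. Finally, $Q_{\zeta\zeta}=O(r^{-2})$ and \eqref{nu} give $\nu=O(r^{-2})$, while $U=-m/r+O(r^{-2})$ as $r\to+\infty$. So $m$ is the mass. \qed

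\subsection{Scalar field configurations}

We first determine when the new solutions occur. Two points of the target are called conjugate if they are conjugate along some geodesic joining them.

\head{Corollary.} {\it
{\bf (a)} If $\Phi_-$ and $\Phi_+$ are not conjugate, every wormhole with these end values is EB, and $\Phi$ is a geodesic.

\noindent{\bf (b)} If the coefficients $c_j$ of all factors of type U have the same sign, then $\gamma$ is spherically symmetric only when $F$ is a geodesic.

\noindent{\bf (c)} If $h$ is negative-definite, a nonspherical wormhole with end values $\Phi_\pm$ exists if and only if these values are conjugate.}

\proof Conjugate points can occur only in factors of type U. Let $\mathfrak p$ be the tangent space of such a factor at $I$. The curvature operator along a geodesic $\e^{uT}$ is $-\frac14\ad_T^2$. Hence $I$ and $C=\e^{\pi T}$ are conjugate along it exactly when $-\ad_T^2$ has an eigenvalue $4l^2$ on $\mathfrak p$, with $l$ a nonzero integer.

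(a) Let $Y$ be the component of $I$ in the set of points of $X_j$ that commute with $C$. It is compact and totally geodesic, with tangent space $\mathfrak q=\{V\in\mathfrak p:[V,C]=0\}$. By Lemmas 1 and 2, $G$ takes values in $Y$.

Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak q$ with $C\in\exp\mathfrak a$. As $\exp\mathfrak a$ is a torus, the vectors $T\in\mathfrak a$ with $\e^{\pi T}=C$ span $\mathfrak a$. For each such $T$, any $V\in\mathfrak q$ is fixed by $\e^{\pi\ad_T}$. So $V$ is a sum of eigenvectors of $-\ad_T^2$ in $\mathfrak p$ with eigenvalues $4l^2$, $l\in\mathbb Z$. By assumption only $l=0$ occurs, and thus $[T,V]=0$.

It follows that $\mathfrak q=\mathfrak a$, and $Y$ is a flat torus. The lift of $G$ to its universal cover is a field of type H, hence a geodesic.

(b) The curvature of $\gamma$ is not identically zero and decays at both ends, so the isometry group is compact. Its orbits have dimension at most two, so the group has dimension at most three. If it contains SO(3), then $\p_\varphi$ is tangent to the SO(3) orbits. Since $\Ric(\p_\varphi,\p_\varphi)=0$, the Ricci form vanishes on all vectors tangent to these orbits.

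The function $u$ is the unique harmonic function with the end values $0$ and $\pi$, so the orbits are its level sets. Now \eqref{ein} gives $\sum c_jh_j(\p_\theta\Phi_j,\p_\theta\Phi_j)=0$, the sum being over the factors of type U. Thus $\Phi$ depends only on $u$ and is a geodesic.

(c) Necessity follows from (a). For sufficiency, let $I$ and $C=\e^{\pi T}$ be conjugate in some factor, with an eigenvector $V$ as above. Then $V$ commutes with $C$. Consider the compact group of unitary matrices that commute with $C$ and preserve $X_j$ under conjugation. Its Lie algebra contains $[T,V]$, which does not commute with $T$.

This algebra is spanned by elements $Z$ with $\e^{\pi Z}=I$, so some such $Z$ has $[Z,T]\ne0$. The paths
\[
 F(u)=\e^{quZ}\,\e^{uT}\,\e^{-quZ},\qquad q=1,2,\dots,
\]
are admissible and join $I$ to $C$. They have $F'(0)=T$ and $F''(0)=T^2+2q[Z,T]$, so they are not geodesics.

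By \eqref{smith}, applied to $F$ and its inverse, the frequencies of $F$ are bounded by $\max|\omega_i|$. Bernstein's inequality gives $\|F''(0)\|\le\max\omega_i^2$, and hence $E_j\to\infty$ as $q\to\infty$. Taking geodesics in the other factors, we can solve \eqref{mass} for $m$ when $q$ is large. By (b), the resulting wormhole is not spherically symmetric. \qed

We now turn to three examples.

\head{1. The sphere $S^n$, $n\ge2$.} Let $\Phi$ be a unit vector in $\R^{n+1}$ and $h=\sigma\,d\Phi\cdot d\Phi$. This is of type U, with $G=\Phi^0+i\Phi^A\Gamma_A$, where the $\Gamma_A$ are Hermitian Clifford generators. If $\Phi_+\ne\pm\Phi_-$, only EB occurs. Otherwise $C=\pm I$, and the admissible paths are the real curves
\begin{equation}\label{curve}
 F(u)=f_N\e^{iNu}+f_{N-2}\e^{i(N-2)u}+\dots+f_{-N}\e^{-iNu},\qquad F\cdot F=1,
\end{equation}
with an integer degree $N$ and $f_N\ne0$.

For complex $\Phi$ with $\Phi\cdot\Phi=1$, one has $G^\dagger G+(G^\dagger G)^{-1}=2|\Phi|^2$. So all the exponents are $\pm N$, and the sphere contributes $\sigma N^2$ to \eqref{mass}.

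These curves are easily listed. For $N\ge2$, the constraint gives $f_N\cdot f_N=f_N\cdot f_{N-2}=0$. Let $R(\alpha)$ be the rotation that multiplies $f_N$ by $\e^{i\alpha}$ and $\bar f_N$ by $\e^{-i\alpha}$, and fixes their orthogonal complement. The two relations show that $R(-2u)F(u)$ has degree $N-2$. By induction there is a unique factorization
\[
 F(u)=R_1(2u)\cdots R_{[N/2]}(2u)\,F_0(u),
\]
where $F_0$ is a constant for even $N$ and a great circle of unit speed for odd $N$. Conversely, a generic product of this form has degree $N$.

Each oriented plane of rotation carries $2(n-1)$ parameters. For fixed $\Phi_-$, the solutions of degree $N$ therefore form a family of dimension $(n-1)N$, in which the geodesics form a subfamily of dimension $n-1$. Nonspherical solutions exist for every $N\ge2$ for which \eqref{mass} can be met.

If the sphere is the whole target, then $\sigma<0$, and every nonspherical wormhole obeys the quantization rule
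\begin{equation}\label{quant}
 \frac{m^2}{a^2}=\frac{|\sigma|N^2}{2}-1,\qquad N\in\mathbb Z,\quad N\ge2 .
\end{equation}
In particular, such wormholes exist for every value of the coupling. If one free phantom field is added, its slope can always be chosen to satisfy \eqref{mass}. The chiral field itself may then be canonical, $\sigma>0$.

\head{2. The O(3) model with $N=2$.} The curves \eqref{curve} are now circles. In the stereographic coordinate $\xi=(\Phi^1+i\Phi^2)/(1-\Phi^0)$, the general solution is, up to a rotation of the target,
\begin{equation}\label{kerr}
 \xi=p\,\frac ra+iq\cos\theta,\quad p^2-q^2=1,\qquad
 \e^{2\nu}=\Bigl[1-\frac{q^2}{p^2}\,\frac{a^2\sin^2\theta}{r^2+a^2}\Bigr]^{-2\sigma}.
\end{equation}
This is a compact analogue of Ernst's form of the Kerr solution \cite{Ern}.

It can be checked directly. With $x=r/a$, one has
\[
 \p_x\bigl[(1+x^2)\xi_x\bigr]+\p_y\bigl[(1-y^2)\xi_y\bigr]=2\bar\xi,\qquad
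 (1+x^2)\xi_x^2+(1-y^2)\xi_y^2=1+|\xi|^2,
\]
which together give the harmonic map equation. Also $\Phi_\zeta\cdot\Phi_\zeta=1/(1+|\xi|^2)$, and \eqref{nu} then integrates to the stated $\nu$.

For the pure phantom model with $\sigma=-\frac12$, the mass vanishes. The family then starts from the Ellis wormhole at $q=0$. As $q\to\infty$ at fixed $a$, it tends away from the ring to the locally flat ring wormhole of \cite{Zip,GV}, so the chiral field smooths out that singular ring.

Moreover, $1/\xi\simeq a/(pr)$ at both ends. Varying $q$ at fixed $a/p$ changes the radius of the ring, but leaves the masses, the scalar charges and the asymptotic field values unchanged. This is a four-dimensional counterpart, on $\R\times S^2$, of the continuous nonuniqueness found in \cite{NMT}.

\head{3. The SU(2) model with any $N\ge2$.} Here $S^3={\rm SU}(2)$ and $\sigma=2c$. In \eqref{smith} we have $\vartheta=-N$ and $\mu=\diag(N,0)$. The space $W$ depends only on the second column of $M$ modulo $\tau^N$, up to an invertible scalar factor. After conjugation by a constant matrix, we may thus take
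\[
 M=\begin{pmatrix}1&\beta(\tau)\\0&1\end{pmatrix},\qquad
 \beta(\tau)=\beta_1\tau+\dots+\beta_{N-1}\tau^{N-1}.
\]
The complex numbers $\beta_l$ are arbitrary, since the construction at $y=1$ produces a loop $L$ from any $\beta$.

Let $B$ be the $N\times N$ triangular Toeplitz matrix whose entry $B_{ll'}$ is the coefficient of $v^{l-l'}$ in $\beta(\tau(v))$. All the wormhole metrics of degree $N$ are given by
\begin{equation}
 \e^{2\nu}=(\cT/\cT_0)^{-2\sigma},\qquad \cT=\det(I+B^\dagger B).
\end{equation}
For instance, let $\beta=q\,\tau^{N-1}$ with $q$ real, and put $\psi=\cos u+i\cos\theta\sin u$. Then $\cT=1+q^2|\psi|^{2N-2}$ and $\cT_0=1+q^2$, and the first row of $G$ is
\[
 G_{11}=\frac{\e^{iNu}+q^2|\psi|^{2N-2}\,\e^{i(N-2)u}}{\cT},\qquad
 G_{12}=-\frac{2iq\,\psi^{N-1}\sin u}{\cT}.
\]
For $N=2$ this is \eqref{kerr}, up to a rotation of the target.

\section{Concluding remarks}

We have found all regular static, axially symmetric wormholes on $\R\times S^2$ supported by a chiral field with a symmetric target space and no potential. The conclusion of \cite{BCS}, that such a field gives the same wormhole geometry as a single scalar, survives in axial symmetry when the asymptotic field values are not conjugate. For a purely phantom model it fails whenever they are conjugate. The new solutions are labelled by admissible paths, and regularity at the ring imposes the single relation \eqref{mass}.

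An indefinite target metric allows a further effect. Two identical factors with opposite coefficients $c_j$, carrying the same path, cancel in both \eqref{mass} and \eqref{e2nu}. Together with a free phantom field, they give the exact EB metric with nonspherical chiral fields. This parallels the Schwarzschild metric with nontrivial fields noted in \cite{BCS}, and it shows that the sign condition in part (b) of the Corollary cannot be omitted.

Several questions lie outside the present result.
\begin{enumerate}
\item Axial symmetry of the metric and of the fields was assumed. We have not decided whether there are wormholes with less symmetry, or classified fields that wind around the axis.
\item Other spatial topologies, nonzero potentials, and positively curved targets that are not symmetric spaces are not covered.
\item We have not studied the stability of the new solutions.
\end{enumerate}

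\end{document}
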